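# The survival interval and extinction window of branching annihilating random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** In branching annihilating random walk, every particle is replaced by a Poisson($\lambda$) number of children at neighboring sites, and children that share a site are killed. The process is monotone neither in $\lambda$ nor in its initial state. We prove that on the $d$-regular tree, for $d$ large, it survives exactly on an open interval $(\lambda_c^-,\lambda_c^+)$. We identify both endpoints and show that both transitions are of mean-field type. The same two values govern $d$-regular expanders of large girth: the lifetime is exponential precisely inside the interval, and the extinction window is logarithmic for every noncritical $\lambda$. On a general transitive graph, by contrast, the survival set can have arbitrarily many components. These results answer questions of Perl, Sen and Yadin.

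## 1. Introduction

### 1.1. The model

For a Galton–Watson process with Poisson offspring, or for the contact process, the existence of a critical birth rate is immediate. A coupling shows that additional births never hurt, so the parameters with survival form a half-line. Competition can destroy this argument, since an additional child may kill a relative whose descendants would have lived forever. We study the following model of this kind, taken from Perl, Sen and Yadin [12].

**Definition 1.1.** Let $G$ be a $d$-regular graph and let $\lambda>0$. *Branching annihilating random walk* (BARW) is the following Markov chain $(B_t)_{t\ge0}$ on finite sets of vertices. Each $x\in B_t$ independently has a Poisson($\lambda$) number of children, and each child moves to an independent uniform neighbor of $x$. The set $B_{t+1}$ consists of the vertices that receive exactly one child.

We write $\mathbb P_A$ for the law started from $A$, and $\mathbb P_o$ when $A=\{o\}$. Let $T_0=\inf\{t:B_t=\varnothing\}$. An isolated particle leaves on average
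$$m=m(\lambda)=\lambda e^{-\lambda/d}$$
surviving children. We have $\mathbb E_A|B_t|\le m^t|A|$, so the process dies out both for small and for large $\lambda$.

### 1.2. Main questions and results

The paper [12] treats the complete graph, where it proves that the lifetime is exponential and that the final descent to extinction takes logarithmic time. For other graphs it asks the following.

* On an infinite transitive graph, is the *survival set* $\mathcal S(G)=\{\lambda:\mathbb P_o[T_0=\infty]>0\}$ an interval?
* If so, what are its endpoints, and does the process survive there?
* On finite graphs, do two critical values separate exponential from logarithmic lifetime, and when is the extinction window logarithmic? Regular graphs of growing girth are singled out as an open case.

Let $r$ be the spectral radius of simple random walk on $G$. For the $d$-regular tree $\mathbb T_d$ we have $r=2\sqrt{d-1}/d$.

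**Theorem 1.2.** *There is an absolute constant $r_0>0$ such that, for every infinite connected transitive graph of degree $d$ with $r\le r_0$, there are $1<\lambda_c^-<d<\lambda_c^+$ with the following properties.*

*(a) The process dies out a.s. for $\lambda\notin(\lambda_c^-,\lambda_c^+)$. It survives with positive probability for every $\lambda\in(\lambda_c^-,\lambda_c^+)$ with $m(\lambda)\le2$.*

*(b) Suppose that, for every finite $A$, at least $d|A|/2$ vertices have exactly one neighbor in $A$. Then $\mathcal S(G)=(\lambda_c^-,\lambda_c^+)$.*

*(c) At both critical values, $\mathbb P_o[T_0>t]\asymp1/t$. As $\lambda\to\lambda_c^\pm$ from inside the interval, $\mathbb P_o[T_0=\infty]\asymp|\lambda-\lambda_c^\pm|$.*

The critical values are the solutions, in the range $1\le m\le 2$, of an equation $\sum_j\pi_j(\lambda)=1$. The series converges geometrically, and $\pi_j$ is computed from the first $j$ generations; see (2.5).

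**Corollary 1.3.** *There is $d_0$ such that $\mathcal S(\mathbb T_d)=(\lambda_c^-,\lambda_c^+)$ and Theorem 1.2(c) holds for all $d\ge d_0$. If $\lambda_*\sim d\log d$ is the larger root of $m(\lambda)=1$, then*
$$\lambda_c^-=1+\frac1d+\frac5{2d^2}+O(d^{-3}),\qquad \lambda_c^+=\lambda_*-\Big(1-\frac1e\Big)+O\Big(\frac1{\log d}\Big).$$

On $\mathbb T_d$, survival for $m>d/(d-1)$ is elementary: one follows only the children that move away from the origin. The difficulty lies in the range $1\le m\le d/(d-1)$, which contains both transitions.

The hypothesis in (b) cannot be dropped, and for general transitive graphs the first question has a negative answer.

**Theorem 1.4.** *For every $J$ there are Cayley graphs, with arbitrarily small spectral radius, whose survival set has at least $J$ connected components.*

For finite graphs, let $T_x^+=\inf\{t:|B_t|\ge x\}$. By *expanders* we mean graphs on which simple random walk has spectral gap at least some fixed $\gamma\in(0,1]$, however small.

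**Theorem 1.5.** *Let $d\ge d_0$ and let $\lambda_c^\pm$ be the critical values of $\mathbb T_d$. Consider a sequence of $d$-regular graphs with $n\to\infty$ vertices and girth tending to infinity. The following hold for large $n$, uniformly in the nonempty initial set $A$.*

*(a) If $\lambda\notin[\lambda_c^-,\lambda_c^+]$, then $\mathbb E_AT_0\asymp\log(1+|A|)$.*

*(b) If $\lambda=\lambda_c^\pm$, then $\mathbb E_AT_0\le e^{o(n)}$.*

*(c) If $\lambda\in(\lambda_c^-,\lambda_c^+)$ and the graphs are expanders, then $\log\mathbb E_AT_0\asymp n$.*

*(d) In cases (a) and (c) there is $\eta_0>0$ such that, whenever $\eta\le\eta_0$ and $|A|<\eta n$,*
$$\mathbb E_A\big[T_0\mid T_0<T^+_{\eta n}\big]\asymp\log(1+|A|).$$

*The constants depend only on $d$, $\lambda$ and, in case (c), $\gamma$.*

### 1.3. Similar models and further questions

Continuous-time annihilating systems with branching were studied in [4, 5, 14]. For the present model, the closest work after [12] is that of Birkner, Callegaro, Černý, Gantert and Oswald [3]. On Euclidean lattices they prove extinction for $m<1$. For a sufficiently large dispersal range, they prove survival at each fixed $\lambda>1$, and complete convergence if $\lambda<e^2$. A linear spreading speed in one dimension is obtained in [2]. These works use comparison with oriented percolation, which does not reach the critical points.

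Our arguments need a small spectral radius, and Theorem 1.5(c) needs expansion. The following is left open.

**Question 1.6.** Is the survival set an interval on Euclidean lattices, and on trees of small degree? Does Theorem 1.5(c) hold without expansion?

### 1.4. Comparison with the contact process

For the contact process, extinction at the critical point on trees is proved in [9], and mean-field behavior on highly nonamenable graphs in [13]. The transition in the lifetime on random regular graphs is proved in [8, 10]. Sharpness is known for broad classes of attractive systems [1, 7]. All these results use monotonicity.

Our substitute is an eigenfunction $W$ of the transition operator, whose eigenvalue $\rho$ decides survival. Swart [15] used an eigenfunction and its exponential transform to prove survival of the contact process, and Lemma 3.1 is in that spirit. His eigenfunction comes from duality. Ours comes from a renewal equation of the kind produced by the lace expansion [6, 11]. We generate that equation by repeatedly projecting out the one-particle part of an observable, as in the Mori–Zwanzig formalism. The key estimate, Lemma 2.1, bounds its coefficients without any correlation inequality.

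The function $W$ need not be increasing. In Section 4.1 we show that, on average, it is nevertheless decreased by collisions between different families. This rules out a dense state that sustains itself while single particles are subcritical.

### 1.5. Preliminaries and notation

Unless stated otherwise, $c,C$ are positive absolute constants that may change from line to line. Subscripts indicate dependence on parameters. We take $r_0$ small in terms of the absolute constants, and $d_0$ so large that $\mathbb T_d$ has $r\le r_0$ for $d\geq d_0$. Since $r^2\ge1/d$, the degree is always large.

Let $P$ be the simple random walk operator, $p_j$ the kernel of $P^j$, and $N(A)$ the set of vertices with a neighbor in $A$. Put $w(A)=\sum_{x\in A}w(x)$. On an infinite graph,
$$p_j(x,y)\le r^j,\qquad d\,p_j(x,y)=d\,\langle P1_x,P^{j-2}P1_y\rangle\le r^{j-2}\quad(j\ge2).\tag{1.1}$$

We construct the process from independent Poisson($\lambda/d$) variables, one for each time and directed edge $(x,z)$, giving the number of children that $x$ sends to $z$ if $x$ is occupied. Let $(\mathcal F_t)$ be their filtration. Put
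$$\mu=\lambda/d,\qquad\theta=e^{-\mu},\qquad\kappa=d(1-\theta),\qquad f(k)=k\mu e^{-k\mu}=\frac md\,k\theta^{k-1},$$
and $f_*=\min_{1\le k\le d}f(k)$.

Let $k_A(z)$ be the number of neighbors of $z$ in $A$. Given $\mathcal F_t$ with $B_t=A$, the outcomes at different vertices are independent. The vertex $z$ becomes occupied with probability $q_A(z)=f(k_A(z))\le 1/e$. It then has a unique parent, and any specified neighbor in $A$ is that parent with probability $(m/d)\theta^{k_A(z)-1}$.

We have $f(k+1)-f(k)=\frac md(\theta^k-k(1-\theta)\theta^{k-1})$ and $k(1-\theta)\theta^{k-1}\le1-\theta^k\le k(1-\theta)$. Therefore
$$|f(k+1)-f(k)|\le\frac md,\qquad|f(k+1)-f(k)-f(1)|\le\frac{2m\kappa k}{d^2}.\tag{1.2}$$
In particular $q_A\le mP1_A$.

The set $\Lambda=\{\lambda:1\le m\le2\}$ consists of two intervals, $\Lambda^-\subset(1,3]$ and $\Lambda^+\subset[d\log d,\infty)$. On $\Lambda^-$ we have $\kappa\le3$. On $\Lambda^+$ we have $\theta\le1/d$ and $\max_kf(k)=m/d$. Thus, on $\Lambda$,
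$$\tfrac12\le\kappa\le d,\qquad\kappa\max_kf(k)\le2.\tag{1.3}$$
It follows that for $\lambda\in\Lambda$, $t\ge1$ and sets $S,S'$ of size at most $d$,
$$\mathbb E\big[\theta^{|B_t\cap S|+|B_t\cap S'|}\,\big|\,\mathcal F_{t-1}\big]\ge(1-2/d)^{2d}\ge c.\tag{1.4}$$
This remains true if we also condition on the outcomes at time $t$ outside $S\cup S'$.

For a function $F$ of finite sets, write $KF(A)=\mathbb E_AF(B_1)$ and $\nabla_zF(A)=F(A\cup\{z\})-F(A\setminus\{z\})$. For finitely supported $q$, let $\bar F(q)=\mathbb EF(B)$, where $B$ contains each $z$ independently with probability $q(z)$. Then $\bar F$ is multilinear, $KF(A)=\bar F(q_A)$, and
$$\partial_z\bar F(q)=\mathbb E\nabla_zF(B),\qquad\operatorname{Var}F(B)\le\sum_zq(z)\,\mathbb E(\nabla_zF(B))^2.\tag{1.5}$$
The last bound is the Efron–Stein inequality.

## 2. An eigenfunction for the near-critical process

In this section $\lambda\in\Lambda$.

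### 2.1. The renewal equation

Here $G$ may be any $d$-regular graph. For $b\geq0$ and a function $w\ge0$ on vertices, call $F$ *$(b,w)$-quadratic* if $F(\varnothing)=0$ and
$$|F(A\cup\{x\})-F(A)|\le b\,w(x)\,w(A)\qquad\text{for all }x\notin A.$$
Such an $F$ vanishes on singletons and satisfies $|F(A)|\le b\,w(A)^2$. Define
$$F^*(A)=KF(A)-\sum_{x\in A}KF(\{x\}).$$

**Lemma 2.1.** *If $F$ is $(b,w)$-quadratic and $v=Pw$, then $|KF(\{x\})|\le bm^2v(x)^2$, and $F^*$ is $(3m^2b,v)$-quadratic.*

*Proof.* Let $A\subset A'$. Every $q$ on the segment from $q_A$ to $q_{A'}$ satisfies $q\le mP1_{A'}$. By (1.5), $|\partial_z\bar F(q)|\le b\,w(z)\,m\,v(A')$. Also $|q_{A'}-q_A|\le mP1_{A'\setminus A}$ by (1.2). Integrating along the segment gives
$$|KF(A')-KF(A)|\le bm^2\,v(A'\setminus A)\,v(A').$$
Taking $A=\varnothing$ proves the first claim.

For $x\notin A$, the increment $F^*(A\cup\{x\})-F^*(A)$ equals $KF(X\cup Y)-KF(Y)-KF(X)$, where $X,Y$ are the sets $\{x\}$ and $A$ in either order. Choose the order with $v(X)\le v(Y)$. The absolute value of the increment is then at most
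$$bm^2v(X)\big(v(X)+v(Y)\big)+bm^2v(X)^2\le3bm^2v(X)v(Y).\qquad\square$$

Set $F_0^y(A)=1_{\{y\in A\}}$, $F^y_{j+1}=(F_j^y)^*$ and $\Pi_{j+1}(x,y)=KF_j^y(\{x\})$. Thus $\Pi_1=mP$. The function $F_j^y$ depends only on the ball of radius $j$ about $y$, and $\Pi_j(\cdot,y)$ is supported there. Let $\psi_t(y)=\mathbb P_A[y\in B_t]$.

**Corollary 2.2.** *For $j\ge1$, the function $F_j^y$ is $(12^j\kappa,p_j(\cdot,y))$-quadratic. For $j\ge2$,*
$$|\Pi_j(x,y)|\le12^j\kappa\,p_j(x,y)^2.\tag{2.1}$$
*For $1\le L\le t$,*
$$\psi_t(y)=\sum_{j=1}^L\sum_x\psi_{t-j}(x)\Pi_j(x,y)+\mathbb E_AF_L^y(B_{t-L}).\tag{2.2}$$

*Proof.* By (1.2), $F_1^y(A)=f(k_A(y))-k_A(y)f(1)$ is $(2m\kappa,p_1(\cdot,y))$-quadratic. Apply Lemma 2.1 repeatedly, using $m\le2$. To obtain (2.2), iterate the identity $KF_j^y(A)=F_{j+1}^y(A)+\sum_{x\in A}\Pi_{j+1}(x,y)$. $\square$

### 2.2. The eigenfunction and its eigenvalue

Now let $G$ be as in Theorem 1.2. Put $\pi_j=\sum_y\Pi_j(o,y)$ and $\pi=\sum_{j\ge1}\pi_j$. Then $\pi_1=m$, and by (2.1) and (1.1),
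$$\sum_y|\Pi_j(o,y)|\le12^j\kappa\,p_{2j}(o,o)\le12^jr^{2j-2}\qquad(j\ge2).\tag{2.3}$$
On $[\frac12,3]$, the function $\rho\mapsto\sum_{j\ge2}\pi_j\rho^{1-j}$ and its derivative are therefore $O(r^2)$. Hence there is a unique $\rho\in[\frac12,3]$ with $\sum_{j\ge1}\pi_j\rho^{-j}=1$, and
$$\rho-1=(\pi-1)(1+O(r^2)).\tag{2.4}$$
Define the nonnegative kernel $U=\kappa\sum_{j\ge1}24^jP^{2j}$.

**Lemma 2.3.** *There is a function $W$ with $W(\varnothing)=0$, $W(\{x\})=1$ and $KW=\rho W$, such that for every finite $A$:*

*(a) $|\nabla_zW(A)-1|\le U1_A(z)$ for all $z$;*

*(b) $\frac12\|q_A\|_1\le\frac{d}{du}\bar W(uq_A)\le\frac32\|q_A\|_1$ for $u\in[0,1]$;*

*(c) $\frac13W(A)\le\mathbb E_A|B_1|\le6W(A)$;*

*(d) $\operatorname{Var}_AW(B_1)\le C_dW(A)$.*

*Proof.* Let $G_j=\sum_yF_j^y$. Then $G_0(A)=|A|$ and, by transitivity, $KG_j=G_{j+1}+\pi_{j+1}G_0$. For $j\ge1$, Corollary 2.2 gives $|\nabla_zG_j(A)|\le12^j\kappa P^{2j}1_A(z)$. Hence $W=\sum_{j\ge0}\rho^{-j}G_j$ converges and satisfies (a). Moreover,
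$$KW=\rho(W-G_0)+\rho\,G_0\sum_{j\ge1}\pi_j\rho^{-j}=\rho W.$$

Write $q=q_A$. By (a) and (1.5), the derivative in (b) differs from $\|q\|_1$ by at most
$$\langle q,Uq\rangle\le C\kappa r^2\|q\|_\infty\|q\|_1\le\tfrac12\|q\|_1,$$
where we used (1.3). Integrating (b) gives (c), since $\bar W(q)=\rho W(A)$ and $\|q\|_1=\mathbb E_A|B_1|$. Finally, (1.5) and (a) bound the variance by $2\|q\|_1+2\mathbb E_A\|U1_{B_1}\|_2^2\le C_d\|q\|_1$. $\square$

**Lemma 2.4.** *On each of $\Lambda^\pm$, $\pi$ is a differentiable function of $\log m$, with derivative in $[\frac12,3]$.*

*Proof.* Primes denote derivatives with respect to $\log m\in[0,\log2]$. We have $\mu'=\mu/(1-\mu)$, so
$$(\log f(k))'=\frac{1-k\mu}{1-\mu},\qquad(\log f(k))''=\frac{(1-k)\mu}{(1-\mu)^3}.$$
For $1\le k\le d$, these are $O(1)$ on $\Lambda^-$. They are $O(k)$ on $\Lambda^+$, where $k^2\theta^{k-1}\le C$. In both cases $|f(k)'|+|f(k)''|\le Ck/d$, and thus $\|q_A'\|_1+\|q_A''\|_1\le C|A|$.

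Under $\mathbb P_A$, the size $|B_1|$ is a sum of independent Bernoulli variables with mean at most $2|A|$. So if $|F(A)|\le(1+|A|)^l$ for all $A$, with $l\le3$, then $\bar F$ and its first two partial derivatives at $q_A$ are bounded by $C(1+|A|)^l$. By the chain rule, $KF$, $K'F$ and $K''F$ are bounded by $C(1+|A|)^{l+i}$ with $i=0,1,2$, respectively.

The product rule now shows that $a_t=\mathbb E_o|B_t|=K^tG_0(\{o\})$ has $C^2$ norm at most $C^t$. Summing (2.2) over $y$, with $L=t$, gives
$$a_t=\sum_{j=1}^t\pi_ja_{t-j}.\tag{2.5}$$
Thus $\pi_j$ is a signed sum of the $2^{j-1}$ products $a_{t_1}\cdots a_{t_k}$ with $t_1+\dots+t_k=j$. In particular $|\pi_j''|\le C^j$.

Taylor's formula gives $|\pi_j'|\le2\|\pi_j\|_\infty/h+h\|\pi_j''\|_\infty$ for $0<h\le\frac13$. For $j\ge2$, take $h=r^{j-1}$ and use (2.3) to get $|\pi_j'|\le C^jr^{j-1}$. Therefore $\pi'=m+O(r)$. $\square$

## 3. The survival set on transitive graphs

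**Lemma 3.1.** *Let $G$ be as in Theorem 1.2 and let $\lambda\in\Lambda$. The process survives with positive probability if and only if $\rho>1$. If $1<\rho\le1.01$, then $\mathbb P_o[T_0=\infty]\asymp\rho-1$. If $\rho=1$, then $\mathbb P_o[T_0>t]\asymp1/t$. The constants depend only on $d$.*

*Proof.* The martingale $M_t=\rho^{-t}W(B_t)$ has mean one and vanishes after extinction. By Lemma 2.3(d),
$$\mathbb P_o[T_0>t]\ge\frac1{\mathbb E_oM_t^2}\ge\Big(1+C_d\sum_{i<t}\rho^{-i}\Big)^{-1}.$$
This gives all the lower bounds.

For the upper bounds, let $s\in[0,1]$, $u=s/8$ and $q=q_A$. The product measure with marginals $(1-u)q$ has relative entropy at most $2u^2\|q\|_1$ with respect to the one with marginals $q$. Changing measure, and applying Jensen's inequality and Lemma 2.3(b),(c), we get
$$\log\mathbb E_Ae^{-sW(B_1)}\ge-s\bar W((1-u)q)-2u^2\|q\|_1\ge-s\rho W(A)+\frac{s^2}{32}\|q\|_1\ge-\Big(\rho s-\frac{s^2}{100}\Big)W(A).$$

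Suppose $\rho\le1.01$. Set $s_0=1$ and $s_{t+1}=\rho s_t-s_t^2/100\in[0,1]$. Iteration gives $\mathbb E_oe^{-W(B_t)}\ge e^{-s_t}$. Hence
$$\mathbb P_o[T_0>t+1]\le\mathbb E_o\min\{1,6W(B_t)\}\le C\,\mathbb E_o[1-e^{-W(B_t)}]\le Cs_t.$$
Finally, $s_t\to100(\rho-1)_+$, and $s_t\le100/t$ when $\rho=1$. $\square$

*Proof of Theorem 1.2.* When $m=1$, we have $\rho^t=\mathbb E_oW(B_t)\le3a_{t+1}\le3$, so $\rho\le1$. When $m=2$, we have $\rho>1$. By Lemma 2.4 and (2.4), each of $\Lambda^\pm$ contains exactly one point $\lambda_c^\pm$ with $\pi=1$. Within $\Lambda$, we have $\rho>1$ exactly between these points, and $|\rho-1|\asymp|\lambda-\lambda_c^\pm|$ near them. Lemma 3.1, together with extinction for $m<1$, proves (a) and (c).

For (b) it remains to treat $m>2$. The hypothesis gives $\|q_A\|_1\ge m|A|/2$. So for small $s>0$,
$$\mathbb E_Ae^{-s|B_1|}\le\exp\big(-(1-e^{-s})m|A|/2\big)\le e^{-s|A|}.$$
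Thus $e^{-s|B_t|}$ is a supermartingale, and $\mathbb P_o[T_0<\infty]\le e^{-s}$. $\square$

*Proof of Corollary 1.3.* Orient $\mathbb T_d$ towards an end, so that each vertex has one upper neighbor and $d-1$ lower ones. The vertices of $A$ have $(d-1)|A|$ distinct lower neighbors. At most $|A|$ of these have a second neighbor in $A$. So Theorem 1.2(b) applies.

By (2.3) and $p_{2j}(o,o)\le(4/d)^j$, we have $\sum_{j\ge3}|\pi_j|=O(\kappa d^{-3})$. Only $o$ can have two neighbors in $B_1$. With $k\sim\mathrm{Bin}(d,m/d)$, this gives
$$\pi_2=\mathbb E[f(k)-kf(1)]=-\frac{m^2}d\Big[1-\Big(1-\frac{(1-\theta)m}d\Big)^{d-1}\Big].$$
Solving $\pi=1$ yields
$$m(\lambda_c^-)=1+d^{-2}+O(d^{-3}),\qquad m(\lambda_c^+)=1+(1-e^{-1})/d+O(d^{-2}).$$
On $\Lambda^-$ we have $\lambda=m+m^2/d+3m^3/(2d^2)+O(d^{-3})$. On $\Lambda^+$ the derivative of $\log m$ in $\lambda$ is $-(1-1/\mu)/d$, with $\mu\ge\log d$. The expansions follow. $\square$

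*Proof of Theorem 1.4.* Replace each vertex of $\mathbb T_D$ by a fiber of $M$ vertices, and join two vertices when their fibers are adjacent. This is a Cayley graph of $\mathbb Z_2^{*D}\times\mathbb Z_M$ with the same spectral radius as $\mathbb T_D$. Let $X_t(v)$ count the particles in the fiber of $v$. Given $\mathcal F_t$, the variables $X_{t+1}(v)$ are independent with laws $\mathrm{Bin}(M,f(S_t(v)))$, where $S_t(v)=\sum_{w\sim v}X_t(w)$.

Fix any $D$ with $(D-1)e^{-j}j^j/j!>1$ for all $1\le j\le J$, and take $M$ large.

*Survival.* Let $\mu_j\sim(\log M)/j$ solve $M\mu e^{-j\mu}=1$, so that $f(j)=j/M$. If $v$ is at distance $t$ from the root, then $X_t(v)$ receives contributions only from the fiber at distance $t-1$. Consider the vertices $v$ with $X_t(v)=j$, where $t$ is the distance of $v$ from the root. With positive probability there is one at distance $1$. It starts a Galton–Watson process of such vertices, with mean $(D-1)\mathbb P[\mathrm{Bin}(M,j/M)=j]>1$. So the process survives at $\mu_j$.

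*Extinction.* Let $\tilde\mu_j=(\log M)/(j+\frac12)$. As $M\to\infty$, we have $Mf(S)\to\infty$ for $1\le S\le j$, while $\sup_{S>j}Mf(S)\to0$. Fix $\varepsilon<1/(2D^2)$. For large $M$, the conditional probability that $1\le X_{t+1}(v)\le j$ is always at most $\varepsilon$. The conditional probability that $X_{t+1}(v)\ge1$ is at most $\varepsilon$ when $S_t(v)>j$. Hence, for adjacent $v,v'$,
$$\mathbb P[X_{t+1}(v)\ge1,\ X_{t+2}(v')\ge1\mid\mathcal F_t]\le2\varepsilon.$$
A union bound over walks in $\mathbb T_D$ gives $\mathbb P_o[T_0>2t]\le(2\varepsilon D^2)^t\to0$.

Since $\mu_1>\tilde\mu_1>\mu_2>\dots>\mu_J$, the theorem follows. $\square$

## 4. Bounds on the expected population at large girth

From now on $H$ is a $d$-regular graph on $n$ vertices, with $d\ge d_0$. The quantities $r,\pi_j,\rho,W,U$ refer to $\mathbb T_d$.

### 4.1. An upper bound from arbitrary initial sets

Split $B_t$ into *families* $B_t^a$ according to the ancestor $a\in A$. Call an ordered pair $(v,u)$ of particles *unrelated* if they lie in different families. Using the walk on $H$, define
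$$D_t(i)=\mathbb E_A\sum_{(v,u)\text{ unrelated in }B_t}p_{2i}(v,u),\qquad D_t=D_t(1).$$

**Lemma 4.1.** *For $\lambda\in\Lambda$, $s\ge1$ and $i\ge0$, we have $D_s(i+1)\le C^{i+1}\sum_{l=0}^iD_{s+l}$.*

*Proof.* By induction, it suffices to prove $D_s(i+1)\le2D_s+CD_{s+1}(i)$ for $i\ge1$. Write
$$p_{2i+2}(v,u)=d^{-2}\sum_{v_1\sim v,\ u_1\sim u}p_{2i}(v_1,u_1).$$
The vertices $v,u$ have $d^2p_2(v,u)$ common neighbors, and $p_{2i+1}\le1/d$. So the terms with $v_1\sim u$ contribute at most $p_2(v,u)$. The same holds for those with $u_1\sim v$.

In every other term, $v_1\ne u_1$. Condition on $\mathcal F_{s-1}$ and on outcomes at $v,u$ that make $(v,u)$ an unrelated pair at time $s$. By (1.4), with conditional probability at least $c\,d^{-2}$, the vertices $v_1,u_1$ are occupied at time $s+1$ with parents $v,u$. Each unrelated pair at time $s+1$ has only one pair of parents. So these terms contribute at most $CD_{s+1}(i)$. $\square$

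**Lemma 4.2.** *Let $\lambda\in\Lambda$, and suppose $H$ has girth at least $2T+4$. For every $A$,*
$$\mathbb E_A|B_{T+1}|\le C_d\,\rho^T|A|,\qquad\sum_{t=1}^{T-1}\rho^{-t}D_t\le C_d|A|.$$

*Proof.* Identify the ball of radius $T+1$ about each $a\in A$ with a ball in $\mathbb T_d$. We use this identification to apply $W$ and $U$ to the family of $a$. Put $V_t=\mathbb E_A\sum_aW(B_t^a)\ge0$, so that $V_0=|A|$.

Fix $t<T$. Let $k(z)$ and $k^a(z)$ count the neighbors of $z$ in $B_t$ and in $B_t^a$. Given $\mathcal F_t$, the set $B^a_{t+1}$ has the product law with marginals $q^a=\frac mdk^a\theta^{k-1}$. Without the other families, its marginals would be $\tilde q^a=f(k^a)$. We have
$$\frac{m\kappa}{d^2}\,k^a(k-k^a)\,\theta^{k-2}\le\tilde q^a-q^a\le\frac{m\kappa}{d^2}\,k^a(k-k^a).$$
By Lemma 2.3(a) and $\tilde q^a\le mP1_{B_t^a}$,
$$\rho W(B_t^a)-\bar W(q^a)=\bar W(\tilde q^a)-\bar W(q^a)\ge\sum_z(\tilde q^a-q^a)(z)\big(1-mUP1_{B_t^a}(z)\big).$$
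Summing over $a$ and taking expectations gives
$$\rho V_t-V_{t+1}\ge m\kappa\,(X_t-mY_t),\tag{4.1}$$
where
$$X_t=\mathbb E_A\sum_{(v,u)}\sum_zp_1(v,z)p_1(u,z)\,\theta^{k(z)-2},\qquad Y_t=\mathbb E_A\sum_{(v,u)}\sum_zp_1(v,z)p_1(u,z)\sum_{v'}(UP)(v',z).$$
Here $(v,u)$ runs over unrelated pairs in $B_t$, and $v'$ over the members of the family of $v$ at time $t$. Clearly $X_0\ge0$, and (1.4) gives $X_t\ge cD_t$ for $t\ge1$.

To bound $Y_t$, let $v_0\in B_{t-i}$ be the most recent common ancestor of $v$ and $v'$, where $0\le i\le t$. Let $u_0\in B_{t-i}$ be the ancestor of $u$. The pair $(v_0,u_0)$ is unrelated. The three ancestral lines occupy distinct vertices at each time after $t-i$. Given $\mathcal F_{t-i}$, three specified such paths are therefore ancestral lines with probability at most $(m/d)^{3i}$.

Averaging over the path leading to $v'$ produces, by (1.1), the factor
$$(UP^{i+1})(v_0,z)\le\sum_{j\ge1}24^jr^{2j+i-1}\le Cr^{i+1}.$$
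Averaging over the other two paths and summing over $z$ produces $p_{2i+2}(v_0,u_0)$. Using Lemma 4.1 for $i<t$, and $D_0(t+1)\le|A|$ for $i=t$, we obtain
$$mY_t\le C\sum_{i=0}^t8^ir^{i+1}D_{t-i}(i+1)\le\sum_{l=0}^{t-1}(Cr)^{l+1}D_{t-l}+(Cr)^{t+1}|A|.$$

Multiply (4.1) by $\rho^{-t-1}$ and sum over $t<T$. Since $\rho\ge\frac12$ and $r$ is small, the terms $D_{t-l}$ are absorbed by the lower bound on $X_t$. This leaves
$$\rho^{-T}V_T+c\kappa\sum_{t=1}^{T-1}\rho^{-t}D_t\le(1+C\kappa)|A|.$$
Finally, $\mathbb E_A|B_{T+1}|\le6V_T$, by Lemma 2.3(c) and $q^a\le\tilde q^a$ at time $T$. $\square$

### 4.2. Growth of small sets on expanders

Suppose $H$ has spectral gap at least $\gamma$. Then every $\varphi\ge0$ satisfies
$$\|P\varphi\|_2^2\le(1-\gamma)\|\varphi\|_2^2+2\gamma\|\varphi\|_1^2/n.\tag{4.2}$$
To see this, let $g=(\varphi^2+(P\varphi)^2)^{1/2}$. By Cauchy–Schwarz, $2\|P\varphi\|_2^2\le\langle g,Pg\rangle$. The spectral gap gives $\langle g,Pg\rangle\le(1-\gamma)\|g\|_2^2+\gamma\|g\|_1^2/n$. Now use $\|g\|_2^2\le2\|\varphi\|_2^2$ and $\|g\|_1\le2\|\varphi\|_1$.

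Since $|S|^2\le|N(S)|\,\|P1_S\|_2^2$, it follows that
$$|N(S)|\ge(1+\gamma/2)|S|\qquad\text{for }|S|\le n/4.\tag{4.3}$$

**Lemma 4.3.** *Let $\lambda\in\Lambda$. For $t\ge1$ we have $P\psi_t\le C\psi_{t+1}$. If $1\le L<t$ and the girth exceeds $2t+1$, then*
$$|\mathbb E_AF_L^y(B_{t-L})|\le d\,C^L\,\psi_t(y)\big(\psi_t(y)+r^L\big).$$

*Proof.* The first claim follows by summing over the possible parents and applying (1.4).

Put $w=p_L(\cdot,y)$ and $s=t-L$. By (1.2), (1.5) and induction, $|\nabla_zK^iw|\le m^iP^iw(z)$. Decompose $w(B_s)$ into martingale increments in time, and apply (1.5) to each. This gives
$$\operatorname{Var}_Aw(B_s)\le\sum_{i=0}^{s-1}m^{2i}\sum_zp_{L+i}(z,y)^2\psi_{s-i}(z)\le\sum_{i\ge0}4^i(Cr)^{L+i}\psi_t(y).$$
In the last step we used $p_{L+i}\le r^{L+i}$, valid by the girth assumption, and the first claim. The first claim also gives $\mathbb E_Aw(B_s)\le C^L\psi_t(y)$. Conclude using $|F_L^y(B)|\le12^Ld\,w(B)^2$. $\square$

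**Lemma 4.4.** *Let $\lambda\in(\lambda_c^-,\lambda_c^+)$. There are $T$, $g_0$ and $\eta_0>0$, depending on $d,\lambda,\gamma$, with the following property. If $H$ has girth at least $g_0$ and $0<|A|<\eta_0n$, then $\mathbb E_A|B_t|\ge2|A|$ for some $t=t(A)\in\{1,\dots,T\}$.*

*Proof.* We choose $T$ first, and then $g_0$ large and $\eta_0$ small in terms of $T$. Suppose, for a contradiction, that
$$\|\psi_t\|_1\le2|A|\qquad\text{for all }t\le T.\tag{4.4}$$

**Case 1: $m>2$.** For a directed edge $(w,v)$, let $x_t(w,v)$ be the probability that $w$ is occupied at some time up to $t$, in the process where $v$ is forced to stay empty. This process agrees with the original one as long as $v$ has not been occupied there. So (4.4) gives
$$\|x_T\|_1\le4d(T+1)|A|.\tag{4.5}$$

Define the nonbacktracking operator $\mathcal Bx(v,u)=\frac1{d-1}\sum_{w\sim v,\,w\ne u}x(w,v)$, and let $\sigma=f_*(1-e^{-1/8})$. We claim that
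$$x_{t+1}\ge\min\{\sigma,\tfrac32\mathcal Bx_t\}\qquad(t<T).\tag{4.6}$$
Fix $(v,u)$. The claim is trivial if $v\in A$, so suppose $v\notin A$ and force $u$ to stay empty. The vertex $v$ is empty up to and including the first time that one of its other neighbors is occupied. If $k$ of them are occupied at that time, then $v$ becomes occupied at the next step with probability $f(k)$.

Since the girth is large, the events defining $x_t(w,v)$, for $w\sim v$ with $w\ne u$, are independent and are unaffected by emptying $u$. Let $S=(d-1)\mathcal Bx_t(v,u)$ be the sum of their probabilities. If $S>\frac18$, at least one occurs with probability at least $1-e^{-1/8}$, so $x_{t+1}(v,u)\ge\sigma$. Otherwise exactly one occurs with probability at least $\frac78S$, so $x_{t+1}(v,u)\ge\frac78\frac mdS\ge\frac32\mathcal Bx_t(v,u)$. This proves (4.6).

Let $y_t=\min\{x_t/\sigma,1\}$. Then $y_{t+1}\ge\min\{1,\frac32\mathcal By_t\}\ge\mathcal By_t$. Hence
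$$y_{t+2}\ge\min\{1,\tfrac32\mathcal B^2y_t\}\ge\tfrac32\mathcal B^2y_t-\tfrac12(\mathcal B^2y_t)^2.\tag{4.7}$$

We next bound $\|\mathcal B^2y_t\|_2$. Any function $y$ on directed edges can be written as $y(w,v)=h(v)+y^\perp(w,v)$ with $\sum_wy^\perp(w,v)=0$. Put $\Delta(y)=\|y^\perp\|_2$. Then $\mathcal By(v,u)=h(v)-y^\perp(u,v)/(d-1)$ is an orthogonal sum, so
$$\|\mathcal By\|_2^2\le\|y\|_2^2-\tfrac34\Delta(y)^2.$$
For $y=y_t$, the function $h\ge0$ is supported on at most $n/4$ vertices. By the triangle inequality and (4.2),
$$\Delta(\mathcal By)+\Delta(y)\ge\big(d\|h\|_2^2-d\|Ph\|_2^2\big)^{1/2}\ge(\gamma d/2)^{1/2}\|h\|_2.$$
Thus $\|y\|_2^2=d\|h\|_2^2+\Delta(y)^2\le\frac5\gamma(\Delta(y)^2+\Delta(\mathcal By)^2)$. It follows that
$$\|\mathcal B^2y_t\|_2^2\le(1-\gamma/7)\|y_t\|_2^2\le(1-\gamma/7)\|y_t\|_1.$$
Since $\mathcal B$ preserves sums, (4.7) gives $\|y_{t+2}\|_1\ge(1+\gamma/14)\|y_t\|_1$. As $\|y_0\|_1=d|A|$, this contradicts (4.5) for large even $T$.

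**Case 2: $\lambda\in\Lambda$ and $\pi>1$.** Choose $\zeta\in[\frac12,1)$ with $\sum_j\pi_j\zeta^j>1$. Then choose $L\ge2$ large and $\delta>0$ small so that, with $C$ from Lemma 4.3,
$$\beta:=\sum_{j\le L}\pi_j\zeta^j-1\in(0,2],\qquad d\,C^L(4\delta+r^L)\le\beta/2.$$
For $t>T$, redefine $\psi_t=P^{t-T}\psi_T$. Put
$$\Psi=\sum_{t\ge1}\zeta^t\psi_t,\qquad R_t=\psi_t-\sum_{j\le L,\ j<t}\Pi_j\psi_{t-j},\qquad\sigma=\delta\zeta^T.$$
By Lemma 4.3, $P\Psi\le C\Psi$. By (4.4) and (2.3), the tail $\tau=\sum_{t>T}\zeta^t|R_t|$ satisfies
$$\|\tau\|_1\le\frac{8\,\sigma|A|}{\delta(1-\zeta)}.\tag{4.8}$$

The kernels $\Pi_j$ have both signs, so we first replace them by $P$. Averaging over the sphere of radius $l\le L$ is the operator $S_l(P)$, where $S_0=1$, $S_1(s)=s$ and $(d-1)S_{l+1}=d\,sS_l-S_{l-1}$. We have $S_l(1)=1$, and the absolute values of the coefficients of $S_l$ sum to at most $2^l$. Those of the polynomial $(1-S_l(s))/(1-s)$ therefore sum to at most $l2^l$.

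For $j\le L$, the kernel $\Pi_j$ equals its counterpart on the tree, and so depends only on distance. It is thus a combination of $S_0(P),\dots,S_j(P)$. Its coefficients sum to $\pi_j$, and for $j\ge2$ their absolute sum is bounded by (2.3). Consequently
$$\sum_{j\le L}\zeta^j(\pi_jI-\Pi_j)=(I-P)(m\zeta I+Q),$$
where $Q$ is a polynomial in $P$ satisfying
$$|Q\Psi|\le\sum_{j\ge2}12^jr^{2j-2}j(2C)^j\,\Psi\le\Psi/4.$$
The function $\Phi=(m\zeta I+Q)\Psi$ therefore satisfies
$$\Psi/4\le\Phi\le3\Psi,\qquad\Phi-P\Phi=\beta\Psi+\sum_{t\ge1}\zeta^tR_t.\tag{4.9}$$

Let $\ell\ge L$ be an integer, to be chosen before $T$. Within distance $\ell$ of $A$ we have $\Psi\ge(\zeta f_*)^\ell$. So $\Phi\ge\sigma$ there once $T$ is large.

Now suppose $\Phi(y)<\sigma$. Then $y$ is farther than $L$ from $A$, so $R_t(y)=0$ for $t\le L$. Also $\psi_t(y)\le\zeta^{-T}\Psi(y)\le4\delta$ for $1\le t\le T$. By (2.2) and Lemma 4.3, $|R_t(y)|\le\frac\beta2\psi_t(y)$ for $L<t\le T$. Hence (4.9) gives $\Phi-P\Phi\ge\frac\beta6\Phi-\tau$ at $y$.

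It follows that $\varphi=\min\{\Phi/\sigma,1\}$ satisfies, at every vertex,
$$\varphi\ge\min\{1,(1+\tfrac\beta6)P\varphi\}-2\tau/\sigma\ge P\varphi+\tfrac\beta6P\varphi\,(1-P\varphi)-2\tau/\sigma.$$
For small $\eta_0$ we have $\|\varphi\|_1\le6|A|/(\sigma(1-\zeta))\le n/4$. Then (4.2) gives $\|P\varphi\|_2^2\le(1-\gamma/2)\|\varphi\|_1$. Summing the last display and using (4.8), we find
$$\|\varphi\|_1\le\frac{192\,|A|}{\beta\gamma\delta(1-\zeta)}.$$
The constant on the right depends on neither $\ell$ nor $T$. On the other hand, $\varphi=1$ within distance $\ell$ of $A$, so $\|\varphi\|_1\ge(1+\gamma/2)^\ell|A|$ by (4.3). For large $\ell$ this is a contradiction. $\square$

## 5. The lifetime and the extinction window

Constants may now depend on $d,\lambda,\gamma$. Let $\mathcal E=\{T_0<T^+_{\eta n}\}$ and $h(A)=\mathbb P_A[\mathcal E]$. Write $\hat{\mathbb P}_A$ for the law conditioned on $\mathcal E$; it is the Doob transform of the chain by $h$. A particle has no children with probability $e^{-\lambda}$, so
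$$h(B\cup\{z\})\ge e^{-\lambda}h(B)\qquad\text{whenever }|B\cup\{z\}|<\eta n.\tag{5.1}$$
In particular, $h(A)\ge e^{-\lambda|A|}$ for $|A|<\eta n$.

**Lemma 5.1.** *For every $\eta>0$ and $0<|A|<\eta n$, we have $\hat{\mathbb E}_AT_0\ge c\log(1+|A|)$. Taking $\eta=2$ gives the same bound for $\mathbb E_AT_0$.*

*Proof.* Let $\alpha_k=\hat{\mathbb P}_A[|B_1|=k]$. The probability $\hat{\mathbb P}_A[B_1=B]$ is proportional to $h(B)\prod_{z\in B}q_A(z)/(1-q_A(z))$. Add one vertex of $N(A)\setminus B$ to $B$, and use $|N(A)|\ge|A|$ and (5.1). For $k<|A|/2$ this gives
$$(k+1)\alpha_{k+1}\ge e^{-\lambda}f_*(|A|-k)\alpha_k,$$
and so $\alpha_k/(k+1)\le C\alpha_{k+1}/|A|$. Hence $\hat{\mathbb E}_A(1+|B_1|)^{-1}\le C/(1+|A|)$. Iterating, $\hat{\mathbb P}_A[T_0\le t]\le C^t/(1+|A|)$. Together with $T_0\ge1$, this proves the lemma. $\square$

**Lemma 5.2.** *For every $T$ there is $s>0$ such that, for all $A$ and $t\le T$,*
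$$\mathbb E_Ae^{s|B_t|}\le\exp\big(\tfrac32s\,\mathbb E_A|B_t|\big),\qquad\mathbb E_Ae^{-s|B_t|}\le\exp\big(-\tfrac34s\,\mathbb E_A|B_t|\big).$$

*Proof.* Color the vertices with $\chi\le d^{2T+1}$ colors so that vertices of equal color are more than $2T$ apart. Within a color class, the events $\{y\in B_t\}$ are independent. Hölder's inequality gives
$$\log\mathbb E_Ae^{\pm s|B_t|}\le\chi^{-1}(e^{\pm\chi s}-1)\,\mathbb E_A|B_t|.$$
Now take $s$ small. $\square$

*Proof of Theorem 1.5.* **(a)** Either $m<1$, or $\lambda\in\Lambda$ and $\rho<1$. Using Lemma 4.2 in the second case, we find $T$ such that $\mathbb E_A|B_T|\le|A|/2$ for all $A$, once $n$ is large. Thus $\mathbb P_A[T_0>kT]\le2^{-k}|A|$, which gives the upper bound. The lower bound is Lemma 5.1.

For use in (d), put $A_k=B_{kT}$. By Lemma 5.2,
$$\exp\Big(s|A_k|+\frac s4\sum_{j<k}|A_j|\Big)\quad\text{is a supermartingale.}\tag{5.2}$$

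**(b)** Here $\rho=1$. Fix $i,T\geq1$ and let $n$ be large. Lemmas 4.1 and 4.2 give $\sum_{t=1}^TD_t(i)\le C_in$, with $C_i$ independent of $T$. Each family stays in a tree-like ball, so for $t\le T$,
$$D_t(i)=\mathbb E_A\|P^i1_{B_t}\|_2^2-\mathbb E_A\sum_a\|P^i1_{B_t^a}\|_2^2\ge\frac{(\mathbb E_A|B_t|)^2}n-r^{2i}n.$$
Given $\delta>0$, choose $i$ and then $T$ with $r^{2i}+C_i/T\le\delta^2$. For every $A$ there is then $t\le T$ with $\mathbb E_A|B_t|\le\delta n$. By Jensen's inequality,
$$\mathbb P_A[T_0\le T+1]\ge\mathbb E_Ae^{-\lambda|B_t|}\ge e^{-\lambda\delta n}.$$
Thus $\mathbb E_AT_0\le(T+1)e^{\lambda\delta n}$, and $\delta$ was arbitrary.

**(c)** At each step the process dies with probability at least $e^{-\lambda n}$, so $\mathbb E_AT_0\le e^{\lambda n}$.

For the lower bound, take $T,\eta_0,t(\cdot)$ from Lemma 4.4, and set $t(A)=1$ when $A=\varnothing$ or $|A|\ge\eta_0n$. Let $A_0=A$, and obtain $A_{k+1}$ from $A_k$ by running the process for $t(A_k)$ steps. By Lemma 5.2,
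$$\mathbb E_Ae^{-s|A_1|}\le e^{-3s|A|/2}\qquad\text{for }|A|<\eta_0n.\tag{5.3}$$
For $|A|\ge\eta_0n$ we have $\mathbb E_A|B_1|\ge f_*\eta_0n$, so the left side of (5.3) is at most $e^{-cn}$. Therefore
$$\mathbb P_A[T_0\le k]\le\mathbb E_Ae^{-s|A_k|}\le e^{-s}+ke^{-cn},$$
and $\mathbb E_AT_0\ge ce^{cn}$.

**(d)** The lower bound is Lemma 5.1. In case (c), inequality (5.3) shows that $\exp(-s|A_k|+\frac s2\sum_{j<k}|A_j|)$, stopped when $|A_k|\ge\eta_0n$, is a supermartingale. In case (a) we have (5.2). In both cases, Fatou's lemma gives
$$\mathbb E_A\Big[\exp\Big(\frac s4\sum_{j\ge0}|A_j|\Big);\mathcal E\Big]\le e^{s|A|}.$$
Divide by $h(A)\ge e^{-\lambda|A|}$ and apply Jensen's inequality. The function $\Gamma(A)=\hat{\mathbb E}_A\sum_{j\ge0}|A_j|$ then satisfies $|A|\le\Gamma(A)\le C|A|$. By the Markov property of the conditioned chain,
$$\hat{\mathbb E}_A\Gamma(A_1)=\Gamma(A)-|A|\le(1-1/C)\Gamma(A).$$
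Hence $\hat{\mathbb P}_A[T_0>kT]\le\hat{\mathbb E}_A\Gamma(A_k)\le C|A|(1-1/C)^k$, which gives $\hat{\mathbb E}_AT_0\le C\log(1+|A|)$. $\square$
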